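\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\et}{\text{\rm\'et}}

\title{On $R$-trivial classes in Galois cohomology}
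\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Galois cohomology, $R$-equivalence, cohomological dimension,
negligible classes, norm varieties.
{\em Mathematics Subject Classification (2020):} 12G05, 12G10, 14C25}


\begin{document}

\begin{abstract}
Fix a prime $p$, and let $F$ be a field of characteristic $0$ containing
the roots of unity of $p$-power order.
If $\cd_pF\leq n$, then every class in $H^n(F,V)$, for every finite
$p$-primary Galois module $V$, is {\em $R$-trivial}, that is, can be joined to
zero by a rational curve.
C.~De Clercq asked whether the converse, known for $n=1$, holds for $n\geq2$.
We show that it fails for every $p$ and every $n\geq2$.
The main step is to turn a given class of degree $2$ into a sum of cup products
of classes of degree $1$ by a field extension which kills no element of
$H^3(F,\Z/p\Z)$.
The extension is the function field of a twisted classifying variety of a large
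Heisenberg group.
We control it through cycles of codimension $2$; the facts needed about these
are collected in an appendix.

\bigskip
\noindent
{\sc R\'esum\'e.}
Fixons un nombre premier $p$ et un corps $F$ de caract\'eristique nulle
contenant les racines de l'unit\'e d'ordre une puissance de $p$.
Si $\cd_pF\leq n$, toute classe de $H^n(F,V)$ est {\em $R$-triviale},
quel que soit le module galoisien fini $p$-primaire $V$.
C.~De Clercq a demand\'e si la r\'eciproque, connue pour $n=1$, vaut pour
$n\geq2$.
Nous montrons qu'elle est fausse pour tout $p$ et tout $n\geq2$.
L'\'etape principale consiste \`a d\'ecomposer une classe de degr\'e $2$ en une
somme de cup-produits de classes de degr\'e $1$ sur une extension qui n'annule
aucun \'el\'ement non nul de $H^3(F,\Z/p\Z)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a field $F$ of characteristic $0$ containing all roots of
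unity of $p$-power order.
A \emph{$p$-module} over $F$ is a finite Galois module $V$ of $p$-power order.
A class $\alpha\in H^n(F,V)$ is \emph{$R$-trivial} if there are an open subset
$U\subset\PP^1_F$ containing $0$ and $1$ and a class $\beta\in H^n_\et(U,V)$
with $\beta(0)=0$ and $\beta(1)=\alpha$.
For $n\geq1$, the basic examples are the \emph{decomposable} classes
$$
(a_1)\cup\gamma_1+\dots+(a_r)\cup\gamma_r,
\qquad a_j\in F^\times,\quad \gamma_j\in H^{n-1}(F,V).
$$
By the norm residue theorem \cite{Voevodsky}, all classes in $H^n(F,\Z/p\Z)$
are decomposable.

The case of arbitrary coefficients was studied by C.~De Clercq in \cite{DC}.
He observed that if $\cd_pF\leq n$, then all classes in $H^n(F,V)$ are
$R$-trivial for all $p$-modules $V$.
In the other direction, he found classes of degree $n$ which are not
$R$-trivial over a field of iterated Laurent series in $n+1$ variables,
\cite[Theorem 1.1]{DC}.
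For $n=1$, the results of De Clercq and M.~Florence \cite{DCF} imply that the
$R$-triviality of all classes of degree $n$ is {\em equivalent} to the
inequality $\cd_pF\leq n$.
Whether this equivalence holds for $n\geq2$ is left open in
\cite[Remark 1.6]{DC}.

We answer this question in the negative in all cases
(Theorem \ref{main} gives more):

\begin{thm}
\label{intro main}
For every prime $p$ and every integer $n\geq2$, there is a field
$F\supset\bar\Q$ with $\cd_pF=n+1$ such that for every $p$-module $V$ over $F$
all classes in $H^n(F,V)$ are decomposable.
In particular, they are all $R$-trivial.
\end{thm}

The field $F$ is purely transcendental over a field of dimension $3$, which is
obtained by an infinite tower of function fields in the manner of A.~Merkurjev
\cite{Merkurjev}.
Some steps of the tower use norm varieties; they bound the cohomological
dimension from above.
The other steps make classes of degree $2$ decomposable.
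The point is to perform them without lowering the dimension to $2$, and this is
achieved by the following result, proved as Theorem \ref{decomposing}:

\begin{thm}
\label{intro key}
For every $p$-module $V$ over $F$ and every $\alpha\in H^2(F,V)$, there is a
smooth geometrically integral $F$-variety $X$ such that $\alpha_{F(X)}$ is
decomposable and the homomorphism $H^3(F,\Z/p\Z)\to H^3(F(X),\Z/p\Z)$ is
injective.
\end{thm}

In general, $X$ has no zero-cycle of degree prime to $p$
(Example \ref{no points}), so the injectivity cannot be obtained by
specialization and transfer.
Our $X$ is a generic variety over which $\alpha$ is a sum of $r$ products, for a
large $r$.
It is a twisted form of the classifying variety of a finite group of Heisenberg
type.
The classes of degree $3$ vanishing over $F(X)$ come from cycles of codimension
$2$, and hence from Chern classes of representations.
This way of studying such classes goes back to D.~Saltman \cite{Saltman} and
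E.~Peyre \cite{Peyre}; Appendix \ref{Negligible classes} contains the twisted
version that we need.
As $r$ grows, the representations responsible for the unwanted classes become
divisible by high powers of $p$ on a fixed subgroup, where their Chern classes
therefore vanish.
A related phenomenon is N.~Karpenko's theorem \cite{Karpenko} that $\CH^2$ is
torsion free for the Severi-Brauer variety of a decomposable division algebra of
prime exponent.

Section \ref{Decomposable classes} reduces Theorem \ref{intro main} to the case
$n=2$.
Theorem \ref{intro key} occupies Sections \ref{Heisenberg groups} and
\ref{Decomposing varieties}, and the tower is built in Section
\ref{Saturated fields}.

\medskip
Throughout, all fields have characteristic $0$ and contain the roots of unity of
$p$-power order.
We choose a generator of $\Z_p(1)$ and use it to suppress the Tate twists of
$p$-primary modules.
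In particular, the group $D:=\Q_p/\Z_p$ is identified with a subgroup of
$F^\times$.
For a $p$-module $V$ we set $V^*:=\Hom(V,D)$ and denote by
$\langle\ ,\ \rangle$ the pairing $V^*\times V\to D$.

The absolute Galois group of $F$ is $\Gamma_F=\Gal(\bar F/F)$.
A field extension $K/F$ always comes with an embedding $\bar F\subset\bar K$ and
thus with a homomorphism $\Gamma_K\to\Gamma_F$.
In a product $(a)\cup\gamma$ with $\gamma\in H^i(F,V)$, the Kummer class $(a)$ is
taken in $H^1(F,\Z/m\Z)$, where $m$ is a power of $p$ killing $V$.
The product does not depend on $m$.

\section{Decomposable classes}
\label{Decomposable classes}

\begin{lemma}[{cf. \cite[Lemma 2.2]{DC}}]
\label{dec R}
Decomposable classes are $R$-trivial.
\end{lemma}

\begin{proof}
Given $\alpha=\sum(a_j)\cup\gamma_j$, set $f_j:=1+(a_j-1)t$.
The class $\sum(f_j)\cup\gamma_j$ is defined on the open subset of the affine
line where all $f_j$ are invertible.
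Its values at $0$ and $1$ are $0$ and $\alpha$.
\end{proof}

\begin{dfn}
A field $k$ is {\em saturated} if for every $p$-module $V$ over $k$ all classes
in $H^2(k,V)$ are decomposable.
\end{dfn}

In the rest of this section, $Y$ is a geometrically integral variety of
dimension $s\geq0$ over a field $k$, and $F=k(Y)$.
We fix a power $m$ of $p$ and set $\Lambda:=\Z/m\Z$ and
$J^\vee:=\Hom(J,\Lambda)$.

\begin{lemma}
\label{factor}
Let $V$ be a $p$-module over $F$ killed by $m$, and let $c\in H^i(F,V)$ with
$i>s$.
There are a $p$-module $J$ over $k$, free as a $\Lambda$-module, and classes
$$
\varepsilon\in H^1(k,J^\vee),\qquad c'\in H^{i-1}(F,J\otimes V)
$$
such that $c=\varepsilon_F\cup c'$ for the evaluation pairing
$J^\vee\times(J\otimes V)\to V$.
\end{lemma}

\begin{proof}
We have $\cd_p\bar k(Y)\leq s$ by \cite[II, \S4.2]{Serre}.
Hence $c$ vanishes over $M(Y)$ for some finite Galois extension $M/k$.
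Let $\Delta=\Gal(M/k)=\Gal(M(Y)/F)$, and define $J$ by the exact sequence
$$
0\to\Lambda\to\Lambda[\Delta]\to J\to0
$$
in which $1$ is sent to the sum of the elements of $\Delta$.
As a sequence of $\Lambda$-modules it splits.
So it has a class $\varepsilon\in H^1(k,J^\vee)$ and remains exact after
tensoring with $V$, and the resulting connecting homomorphism
$$
H^{i-1}(F,J\otimes V)\to H^i(F,V)
$$
is the cup product with $\varepsilon_F$, up to sign.
By Shapiro's lemma, the next map $H^i(F,V)\to H^i(F,\Lambda[\Delta]\otimes V)$ of
the long exact sequence is the restriction to $M(Y)$.
Therefore $c$ lies in the image of the connecting homomorphism.
\end{proof}

\begin{prop}
\label{going up}
If $k$ is saturated, then for every $p$-module $V$ over $F=k(Y)$ and every
$i\geq s+2$, all classes in $H^i(F,V)$ are decomposable.
\end{prop}

\begin{proof}
Choose $m$ with $mV=0$.
Since $i-1>s$, we can apply Lemma \ref{factor} twice to a class $c\in H^i(F,V)$.
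This gives
$$
c=(\varepsilon_1\cup\varepsilon_2)_F\cup c''
$$
with $\varepsilon_1\cup\varepsilon_2\in H^2(k,J_1^\vee\otimes J_2^\vee)$ and
$c''\in H^{i-2}(F,J_2\otimes J_1\otimes V)$.
As $k$ is saturated, $\varepsilon_1\cup\varepsilon_2=\sum(a_j)\cup\gamma_j$ with
$a_j\in k^\times$.
Then $c=\sum(a_j)\cup\big((\gamma_j)_F\cup c''\big)$.
\end{proof}

\section{Heisenberg groups}
\label{Heisenberg groups}

In this section and the next one, we fix a field $F$, a $p$-module $V$ over $F$,
and a class $\alpha\in H^2(F,V)$.
Let $m$ be a power of $p$ with $mV=0$, and let $\Lambda=\Z/m\Z$.
We choose a finite Galois extension $M/F$, with group $\Delta$, such that
$\Gamma_F$ acts on $V$ through $\Delta$ and $\alpha$ is represented by a
normalized cocycle $\Delta\times\Delta\to V$.
This cocycle is also denoted by $\alpha$.

We use the language of Appendix \ref{Negligible classes}.
A {\em $\Delta$-group} is a finite group $G$ with a surjection $G\to\Delta$, and
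$\hat G:=G\times_\Delta\Gamma_F$.
A {\em $K$-point} of $G$, for a field extension $K/F$, is a continuous
homomorphism $\Gamma_K\to\hat G$ lifting $\Gamma_K\to\Gamma_F$.
A class in $H^3(\hat G,D)$ is {\em negligible} if its pull-back along every
$K$-point, for every $K$, is zero.
Inflation is usually omitted from the notation.

\subsection{Construction}

For $r\geq2$, consider the $\Delta$-group
$$
Q_r:=\Lambda^r\times(V^r\rtimes\Delta).
$$
For $g=(a,v,\sigma)\in Q_r$ set $x_i(g):=a_i$ and $y_i(g):=v_i$.
Then $x_i:Q_r\to\Lambda$ is a homomorphism and $y_i:Q_r\to V$ is a $1$-cocycle.
We define a $2$-cocycle on $Q_r$ with values in $V$ by
$$
e_r:=\alpha-\sum_{i=1}^r x_i\cup y_i.
$$
Explicitly, $e_r(g,h)=\alpha(\sigma,\tau)-\sum a_i\,\sigma(w_i)$ for
$g=(a,v,\sigma)$ and $h=(b,w,\tau)$.
Let
$$
1\to V\to G_r\to Q_r\to1
$$
be the extension given by $e_r$.
The class of $e_r$ becomes trivial on $G_r$, so that
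\begin{equation}
\label{relation}
\alpha=\sum_{i=1}^r x_i\cup y_i\quad\text{in }H^2(\hat G_r,V).
\end{equation}
Using the first two coordinates, we view $Q_2$ as a subgroup of $Q_r$.
Since $e_r$ restricts to $e_2$, we also get $G_2\subset G_r$.

The kernel of $Q_r\to\Delta$ is the abelian group $A_r:=\Lambda^r\times V^r$.
It is the product of $r$ {\em blocks} $\Lambda\times V$.
The kernel $N_r$ of $G_r\to\Delta$ is a $p$-group, a central extension of $A_r$
by $V$.
The commutator in $N_r$ of lifts of $g=(a,v)$ and $h=(b,w)$ equals
\begin{equation}
\label{commutator}
\omega(g,h):=e_r(g,h)-e_r(h,g)=\sum_{i=1}^r(b_iv_i-a_iw_i)\in V.
\end{equation}
Distinct blocks are orthogonal for $\omega$, and on each block $\omega$ takes all
values in $V$.

\subsection{Representations}

\begin{lemma}
\label{multiplicity}
Let $\rho$ be a finite-dimensional linear representation of $N_r$ over $M$
without nonzero $V$-invariant vectors.
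Then the multiplicity in $\rho|_{N_2}$ of any irreducible representation $\pi$ of
$N_2$ is divisible by $p^{r-2}$.
\end{lemma}

\begin{proof}
The field $M$ is a splitting field for all finite $p$-groups.
So the multiplicity is the dimension of $H:=\Hom_{N_2}(\pi,\rho)$, and the central
subgroup $V$ acts on $\pi$ through a character $\chi$.
If $\chi$ is trivial, then $H=0$.
Otherwise, choose $v\in V$ with $\zeta:=\chi(v)\ne1$.

For $i=3,\dots,r$, let $s_i,t_i\in N_r$ be lifts of the elements $(1,0)$ and
$(0,v)$ of the $i$th block.
By (\ref{commutator}), they commute with $N_2$ and therefore act on $H$.
The group $V$ acts on $H$ through $\chi$.
Hence the operators $s_i$ commute with each other, $t_i$ commutes with $s_j$ for
$j\ne i$, and $t_is_i=\zeta s_it_i$ on $H$.

Decompose $H$ into the joint eigenspaces of $s_3,\dots,s_r$.
The operator $t_i$ maps each of them isomorphically onto another one, dividing
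the $i$th eigenvalue by $\zeta$ and keeping the other eigenvalues.
Thus the group $\langle\zeta\rangle^{r-2}$ acts freely on the set of tuples of
eigenvalues and preserves the dimensions of the eigenspaces.
Its order is a multiple of $p^{r-2}$ and divides $\dim H$.
\end{proof}

\begin{prop}
\label{large r}
There is an integer $r\geq2$ with the following property:
the restriction to $\hat G_2$ of any negligible class in $H^3(\hat G_r,D)$ is the
inflation of a negligible class in $H^3(\hat Q_2,D)$.
\end{prop}

\begin{proof}
We use the Grothendieck groups $R(G)$ of semilinear representations and the maps
$c_G:R(G)\to H^3(\hat G,D)$ of Proposition \ref{chern}.
Let $q$ be the power of $p$ provided by Proposition \ref{chern}(3) for $G_2$.
By Lemma \ref{divisible}, we can choose $r$ so large that an element of $R(G_2)$
is divisible by $q$ as soon as its restriction to $N_2$ is divisible by
$p^{r-2}$.

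A negligible class in $H^3(\hat G_r,D)$ has the form $c_{G_r}(\xi)$ with
$\xi\in R(G_r)$.
The subgroup $V$ is normal in $G_r$ and acts $M$-linearly on any semilinear
representation.
So every such representation is the direct sum of its subrepresentation of
$V$-invariants and a subrepresentation without nonzero $V$-invariants.
Accordingly, we write $\xi=\xi_0+\xi_1$.

The restriction of $\xi_0$ to $G_2$ is the inflation of some $\eta\in R(Q_2)$.
The restriction of $\xi_1$ to $G_2$ is divisible by $q$, by Lemma
\ref{multiplicity} and the choice of $r$.
It follows from Proposition \ref{chern} that
$$
c_{G_r}(\xi)|_{\hat G_2}=c_{G_2}(\xi_0|_{G_2}+\xi_1|_{G_2})=c_{G_2}(\xi_0|_{G_2})
$$
is the inflation of the negligible class $c_{Q_2}(\eta)$.
\end{proof}

\subsection{Inflation}

We write $e$ for the class of $e_2$ in $H^2(\hat Q_2,V)$.

\begin{prop}
\label{inflation}
Every element in the kernel of the inflation $H^3(\hat Q_2,D)\to H^3(\hat G_2,D)$
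has the form $\theta\cup e$ with $\theta\in H^1(\hat Q_2,V^*)$.
\end{prop}

\begin{proof}
Consider the Hochschild-Serre spectral sequence
$$
E_2^{i,j}=H^i\big(\hat Q_2,H^j(V,D)\big)\Longrightarrow H^{i+j}(\hat G_2,D).
$$
The differentials arriving at the position $(3,0)$ start from $E_2^{1,1}$ and
$E_3^{0,2}$.
The first one is, up to sign, the cup product with $e$, see
\cite[Theorem 2.4.4]{NSW}.
It is therefore enough to show that $E_3^{0,2}=0$.
By functoriality, this follows once we know that the differential
$$
d_2:H^2(V,D)\to H^2(A_2,V^*)
$$
in the spectral sequence of the central extension $1\to V\to N_2\to A_2\to1$ is
injective.

For a $2$-cocycle $\eta$ on $V$ with values in $D$, define
$\varphi_\eta:V\to V^*$ by
$\langle\varphi_\eta(v),w\rangle=\eta(v,w)-\eta(w,v)$.
Since $D$ is divisible, this identifies $H^2(V,D)$ with the group of alternating
bilinear forms $V\times V\to D$.
We claim that
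\begin{equation}
\label{d2}
d_2(\eta)=\pm(\varphi_\eta)_*(e|_{A_2}),
\end{equation}
with a sign independent of $\eta$.
Writing $V$ as a sum of cyclic groups, we see that $H^2(V,D)$ is generated by the
images of the products $\lambda\cup\mu$, where $\lambda,\mu:V\to\Z/d\Z$ are
homomorphisms, $d$ is a power of $p$, and $\Z/d\Z$ is embedded in $D$.
The spectral sequence with coefficients in $\Z/d\Z$ is multiplicative, and in it
$d_2(\lambda)=\pm\lambda_*(e|_{A_2})$, with a universal sign.
By the Leibniz rule, $d_2(\lambda\cup\mu)$ is, up to that sign, the image of
$e|_{A_2}$ under the map $v\mapsto\lambda(v)\mu-\mu(v)\lambda$.
This map is $\varphi_{\lambda\cup\mu}$, which proves (\ref{d2}).

The abelian group $A_2$ acts trivially on $V^*$, so its $2$-coboundaries with
values in $V^*$ are symmetric.
If $d_2(\eta)=0$, then (\ref{d2}) gives $\varphi_\eta(\omega(g,h))=0$ for all
$g,h\in A_2$.
Since $\omega$ takes all values in $V$, we get $\varphi_\eta=0$, and the class of
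$\eta$ is trivial.
\end{proof}

\section{Decomposing varieties}
\label{Decomposing varieties}

The first lemma is a known fact about Brauer invariants of finite commutative
group schemes.
We include its short proof.

\begin{lemma}
\label{duality}
Let $\theta\in H^1(F,V^*)$.
If $\theta_K\cup\gamma=0$ in $H^2(K,D)$ for every field extension $K/F$ and every
$\gamma\in H^1(K,V)$, then $\theta=0$.
\end{lemma}

\begin{proof}
Let $W$ be a faithful linear representation of $V\rtimes\Delta$ over $F$.
The group $P:=V\rtimes\Gamma_F$ acts faithfully on $L:=\bar F(W)$, and $L$ is
Galois with group $P$ over $K:=L^P$.
Let $y:P\to V$ be the projection, a $1$-cocycle.
By assumption, $\theta\cup y$ vanishes in $\Br(K)$ and hence in its subgroup
$H^2(P,L^\times)$.
In the exact sequence
$$
1\to\bar F^\times\to L^\times\to\Div(W_{\bar F})\to0
$$
the last term is a permutation module, so its $H^1$ is trivial.
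Consequently, $\theta\cup y$ vanishes already in $H^2(P,\bar F^\times)$.

Represent $\theta$ by a cocycle on $\Gamma_F$ and write $\bar F^\times$ additively.
There is a cochain $f:P\to\bar F^\times$ such that
$$
\langle\theta(g),g\,y(h)\rangle=g f(h)-f(gh)+f(g)\qquad(g,h\in P).
$$
For $g=v\in V$ this reads $f(vh)=f(v)+f(h)$.
In particular, $\mu:=f|_V$ belongs to $V^*$.
For $g=\sigma\in\Gamma_F$ and $h=\sigma^{-1}v\sigma$ we then obtain
$$
\langle\theta(\sigma),v\rangle=\sigma\mu(\sigma^{-1}v\sigma)-\mu(v)
=\langle\sigma\mu-\mu,v\rangle.
$$
Thus $\theta$ is the coboundary of $\mu$.
\end{proof}

\begin{prop}
\label{two blocks}
Let $u\in H^3(F,D)$ and $\theta\in H^1(\hat Q_2,V^*)$.
If the class $u-\theta\cup e\in H^3(\hat Q_2,D)$ is negligible, then $u=0$.
\end{prop}

\begin{proof}
The restriction of $\theta$ to $A_2$ is a homomorphism $A_2\to V^*$.
We first show that it is zero.
Let $K=\bar F((z_1))((z_2))((z_3))$, so that $\Gamma_K\simeq\hat\Z^3$.
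Any three elements $g_1,g_2,g_3\in A_2$ are the images of the standard generators
under a $K$-point of $Q_2$.
As $u_K=0$, the pull-back of $\theta\cup e$ along this point is a coboundary.
The alternating sum of the values of a $3$-coboundary on the six orderings of
three commuting elements is zero.
In our case this says that
$$
\langle\theta(g_1),\omega(g_2,g_3)\rangle+
\langle\theta(g_2),\omega(g_3,g_1)\rangle+
\langle\theta(g_3),\omega(g_1,g_2)\rangle=0.
$$
Take $g_1$ in one of the two blocks and $g_2,g_3$ in the other.
Then the last two terms vanish, while $\omega(g_2,g_3)$ is an arbitrary element of
$V$.
Hence $\theta(g_1)=0$.

So $\theta$ vanishes on $A_2$, which is the kernel of $\hat Q_2\to\Gamma_F$.
By the inflation-restriction sequence, $\theta$ comes from $H^1(F,V^*)$.

For any field extension $K/F$, any $a\in K^\times$ and any $\gamma\in H^1(K,V)$,
there is a $K$-point of $Q_2$ pulling $x_1,y_1,x_2,y_2$ back to $(a),\gamma,0,0$.
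Therefore
$$
u_K=\theta_K\cup\alpha_K-\theta_K\cup(a)\cup\gamma.
$$
Taking $K=F$ and $\gamma=0$, we get $u=\theta\cup\alpha$.
It follows that $\theta_K\cup(a)\cup\gamma=0$ for all $K$, $a$ and $\gamma$.
Given $\gamma\in H^1(K,V)$, we apply this over $K(t)$ with $a=t$ and take the
residue at $t=0$.
The result is $\theta_K\cup\gamma=0$.
By Lemma \ref{duality}, $\theta=0$, and so $u=\theta\cup\alpha=0$.
\end{proof}

\begin{thm}
\label{decomposing}
For every $p$-module $V$ over a field $F$ and every $\alpha\in H^2(F,V)$, there is
a smooth geometrically integral $F$-variety $X$ such that $\alpha_{F(X)}$ is
decomposable and the homomorphisms
$$
H^3(F,D)\to H^3(F(X),D)\quad\text{and}\quad
H^3(F,\Z/p\Z)\to H^3(F(X),\Z/p\Z)
$$
are injective.
\end{thm}

\begin{proof}
Choose $r$ as in Proposition \ref{large r}, and let $X$ be a classifying variety
of the $\Delta$-group $G_r$ (see Appendix \ref{Negligible classes}).
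The generic point of $X$ gives an $F(X)$-point of $G_r$.
We pull relation (\ref{relation}) back along this point.
The classes $x_i$ become Kummer classes, so $\alpha_{F(X)}$ is decomposable.

Let $u\in H^3(F,D)$ vanish over $F(X)$.
By Lemma \ref{generic}, $u$ is negligible as an element of $H^3(\hat G_r,D)$.
By Proposition \ref{large r}, there is a negligible class $w\in H^3(\hat Q_2,D)$
such that $u-w$ inflates to zero in $H^3(\hat G_2,D)$.
By Proposition \ref{inflation}, $u-w=\theta\cup e$ for some $\theta$.
Thus $u-\theta\cup e=w$ is negligible, and $u=0$ by Proposition \ref{two blocks}.

Finally, the group $H^2(F,D)\simeq K_2(F)\otimes D$ is divisible by the
Merkurjev-Suslin theorem \cite{MS82}.
Hence $H^3(F,\Z/p\Z)$ embeds in $H^3(F,D)$, and the second injectivity follows
from the first.
\end{proof}

\begin{example}
\label{no points}
We recall the classes of \cite{DC}.
Let $F=k((z_1))\dots((z_{n+1}))$ with $k$ algebraically closed, let $\Pi$ be the
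Galois group over $F$ of $F(z_1^{1/p},\dots,z_{n+1}^{1/p})$, and define $V$ by the
exact sequence
\begin{equation}
\label{hyperplanes}
0\to\Z/p\Z\to\bigoplus_{H}(\Z/p\Z)[\Pi/H]\to V\to0.
\end{equation}
Here $H$ runs over the subgroups of index $p$ in $\Pi$, and $1$ is sent to the sum
of all basis elements.
By \cite[Theorem 1.4]{DC}, the connecting homomorphism
$\delta:H^n(F,V)\to H^{n+1}(F,\Z/p\Z)$ is nonzero, and its kernel is the group of
$R$-trivial classes.

Take $n=2$ and $\alpha$ with $\delta(\alpha)\ne0$, and let $X$ be the variety
constructed above.
By (\ref{relation}), $\alpha$ is decomposable over the residue field of any point
of $X$.
Corestriction preserves $R$-triviality, \cite[\S4]{DC}, so the degree of every
closed point of $X$ is divisible by $p$.
Over $F(X)$, the class $\alpha$ is $R$-trivial although $\delta(\alpha)$ is still
nonzero.
\end{example}

\section{Saturated fields}
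\label{Saturated fields}

We call a field extension $L/K$ {\em faithful} if
$H^3(K,\Z/p\Z)\to H^3(L,\Z/p\Z)$ is injective.
A tower of two faithful extensions is faithful.
Since Galois cohomology commutes with filtered unions of fields, the same holds
for a well-ordered tower of faithful extensions in which unions are taken at the
limit ordinals.

\begin{lemma}
\label{norm}
Every symbol $s\in H^4(K,\Z/p\Z)$ vanishes over some faithful extension of $K$.
\end{lemma}

\begin{proof}
We may assume that $s\ne0$.
Let $Y$ be the norm variety of $s$ constructed in \cite{SJ}.
By \cite[Theorem 2.1]{MS10}, the kernel of
$H^4(K,\Z/p\Z)\to H^4(K(Y),\Z/p\Z)$ is the subgroup generated by $s$.
The same applies to the norm variety $Y_{K(t)}$ of $s_{K(t)}$.
If $u\in H^3(K,\Z/p\Z)$ vanishes over $K(Y)$, then $(t)\cup u$ is thus a multiple
of $s_{K(t)}$.
Taking the residue at $t=0$, we get $u=0$.
So $K(Y)/K$ is faithful.
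\end{proof}

\begin{thm}
\label{tower}
Every field has a faithful extension $E$ which is saturated and satisfies
$\cd_pE\leq3$.
\end{thm}

\begin{proof}
For any field $K$ there is a faithful extension $K^+/K$ such that
\begin{enumerate}
\item
for every $p$-module $V$ over $K$, every class in $H^2(K,V)$ becomes decomposable
over $K^+$;
\item
every symbol in $H^4(K,\Z/p\Z)$ vanishes over $K^+$;
\item
$\Gamma_{K^+}$ is a pro-$p$-group.
\end{enumerate}
Indeed, well-order the set formed by the symbols in $H^4(K,\Z/p\Z)$ and the
isomorphism classes of pairs $(V,\alpha)$ over $K$.
Treat its elements one by one, applying Lemma \ref{norm} or Theorem
\ref{decomposing} over the field already constructed and taking unions at the
limit ordinals.
This gives a faithful extension satisfying (1) and (2).
Then pass to the fixed field of a Sylow pro-$p$-subgroup of its absolute Galois
group.
This last extension is faithful by restriction and corestriction.

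Let $K_0$ be the given field, $K_{j+1}:=K_j^+$, and $E:=\bigcup K_j$.
The extension $E/K_0$ is faithful.
Every finite Galois extension of $E$ is obtained by base change from a Galois
extension of some $K_j$ with the same group.
It follows that $\Gamma_E$ is a pro-$p$-group, and that every pair $(V,\alpha)$
with $\alpha\in H^2(E,V)$ is defined over some $K_j$.
By (1), $E$ is saturated.
By (2) and the norm residue theorem \cite{Voevodsky}, $H^4(E,\Z/p\Z)=0$.
For a pro-$p$-group this implies $\cd_pE\leq3$, see \cite[I, \S4.1]{Serre}.
\end{proof}

\begin{thm}
\label{main}
Let $K$ be a field with $H^3(K,\Z/p\Z)\ne0$, for instance $K=\bar\Q(a,b,c)$ with
independent variables $a,b,c$.
There is an extension $E/K$ such that for every $n\geq2$ the rational function
field $F:=E(t_1,\dots,t_{n-2})$ has the following properties:
\begin{enumerate}
\item
$\cd_pF=n+1$;
\item
for every $p$-module $V$ over $F$ and every $i\geq n$, all classes in $H^i(F,V)$
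are decomposable and hence $R$-trivial.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E$ be given by Theorem \ref{tower}.
Statement (2) follows from Proposition \ref{going up} with $s=n-2$ and Lemma
\ref{dec R}.
Since $\cd_pE\leq3$, we have $\cd_pF\leq n+1$ by \cite[II, \S4.2]{Serre}.
As $E/K$ is faithful, there is a nonzero $u\in H^3(E,\Z/p\Z)$.
Successive residues show that
$(t_1)\cup\dots\cup(t_{n-2})\cup u$ is a nonzero element of $H^{n+1}(F,\Z/p\Z)$.
This proves (1).
\end{proof}

For $n=2$ we obtain the surjectivity part of the norm residue theorem with
arbitrary coefficients:

\begin{cor}
There is a field $E\supset\bar\Q$ with $\cd_pE=3$ such that the cup product
$$
K^M_{i-1}(E)\otimes H^1(E,V)\to H^i(E,V)
$$
is surjective for every $p$-module $V$ over $E$ and every $i\geq1$.
\qed
\end{cor}

\begin{rem}
No counterexample is finitely generated over an algebraically closed field.
Indeed, let $F$ be the function field of a variety of dimension $\cd_pF>n$ over
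such a field.
Local parameters $z_1,\dots,z_{n+1}$ at a regular point of codimension $n+1$ give
an embedding of $F$ in $k((z_1))\dots((z_{n+1}))$ with $k$ algebraically closed.
Sequence (\ref{hyperplanes}) is defined over $F$.
The symbol $(z_1)\cup\dots\cup(z_{n+1})$ vanishes in the cohomology of its middle
term, so it equals $\delta(\alpha)$ for some $\alpha\in H^n(F,V)$.
By the result recalled in Example \ref{no points}, $\alpha$ is not $R$-trivial
over the field of Laurent series, and hence not over $F$.
\end{rem}

\begin{rem}
We do not know whether the $R$-triviality of all classes of a given degree
$n\geq2$ implies any upper bound on $\cd_pF$.
Our argument rests on cycles of codimension $2$ and does not control the kernel of
$H^i(F,\Z/p\Z)\to H^i(F(X),\Z/p\Z)$ in Theorem \ref{decomposing} for $i\geq4$.
\end{rem}

\appendix
\renewcommand{\thesection}{NC}
\renewcommand{\thesubsection}{\thesection-\Roman{subsection}}

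\section{Negligible classes}
\label{Negligible classes}

For a finite group acting trivially on the base field, the description of
negligible classes of degree $3$ by equivariant cycles is due to D.~Saltman
\cite{Saltman} and E.~Peyre \cite{Peyre}.
We derive the twisted version from a theorem of B.~Kahn \cite{Kahn}, using the
approximations of classifying spaces introduced by B.~Totaro \cite{Totaro}.

\subsection{Classifying varieties}

Let $M/F$ be a finite Galois extension with group $\Delta$.
We keep the notions of $\Delta$-group, $K$-point and negligible class defined at
the beginning of Section \ref{Heisenberg groups}.
A {\em morphism} of $\Delta$-groups is a homomorphism commuting with the maps to
$\Delta$.

Let $G$ be a $\Delta$-group and $N$ the kernel of $G\to\Delta$.
Choose a linear representation $W$ of $G$ over $F$ and a $G$-stable open subset
$U\subset W$ on which $G$ acts freely and whose complement has codimension at
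least $3$.
Such a subset exists in a sufficiently large multiple of the regular
representation.
The group $G$ acts on $\Spec M$ through $\Delta$, and we call
$$
X:=(U\times_F\Spec M)/G
$$
a {\em classifying variety} of $G$.
Since $X_{\bar F}=U_{\bar F}/N$, it is smooth and geometrically integral over $F$.

The morphism $U_M\to X$ is a $G$-torsor, and $U_{\bar F}\to X$ is a profinite
Galois covering with group $\hat G$.
By purity, $H^j_\et(U_{\bar F},D)=0$ for $1\leq j\leq 4$.
So the Hochschild-Serre spectral sequence gives an isomorphism
\begin{equation}
\label{comparison}
H^3(\hat G,D)\simeq H^3_\et(X,D).
\end{equation}

A point of $X(K)$, together with a lift to $U(\bar K)$, determines a $K$-point
$\varphi$ of $G$.
Under (\ref{comparison}), the evaluation $H^3_\et(X,D)\to H^3(K,D)$ at this point
becomes $\varphi^*$.
Every $K$-point $\varphi$ of $G$ arises in this way.
Indeed, $\varphi$ defines a semilinear action of $\Gamma_K$ on $W\otimes_F\bar K$.
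By Galois descent, the fixed vectors form a $K$-structure on this space.
They are Zariski dense because $K$ is infinite, and any fixed vector lying in
$U(\bar K)$ gives the required point of $X(K)$.

\begin{lemma}
\label{generic}
A class in $H^3(\hat G,D)$ is negligible if and only if its image in
$H^3(F(X),D)$ is zero.
\end{lemma}

\begin{proof}
The generic point of $X$ gives an $F(X)$-point of $G$, so the condition is
necessary.
Conversely, a class in $H^3_\et(X,D)$ vanishing at the generic point is locally
trivial for the Zariski topology by \cite{BO}.
It therefore vanishes at every point of $X(K)$, for every $K$.
\end{proof}

\subsection{Semilinear representations}

A {\em semilinear representation} of $G$ is a finite-dimensional $M$-vector space
with an action of $G$ which is semilinear with respect to $G\to\Delta$.
These are the modules of finite type over the skew group algebra of $G$ over $M$,
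which is a semisimple $F$-algebra.
Their Grothendieck group $R(G)$ is thus free abelian of finite rank.
It is contravariant for morphisms of $\Delta$-groups.
The subgroup $N$ acts $M$-linearly, and we get a restriction homomorphism from
$R(G)$ to the Grothendieck group $R_M(N)$ of linear representations of $N$ over
$M$.

\begin{lemma}
\label{divisible}
There is an integer $l\geq0$ such that for every $j\geq0$, an element of $R(G)$
whose image in $R_M(N)$ is divisible by $p^{j+l}$ is itself divisible by $p^j$.
\end{lemma}

\begin{proof}
For semilinear representations $\rho$ and $\rho'$, the group $\Delta$ acts
semilinearly on the $M$-space $\Hom_N(\rho,\rho')$, with invariants
$\Hom_G(\rho,\rho')$.
If $\rho$ and $\rho'$ are simple and not isomorphic, Galois descent shows that
$\Hom_N(\rho,\rho')=0$.
Hence $R(G)\to R_M(N)$ is injective.
Both groups are free of finite rank, and we take for $p^l$ the highest power of
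$p$ dividing an elementary divisor of this map.
\end{proof}

\subsection{Chern classes}

\begin{prop}
\label{chern}
There are maps $c_G:R(G)\to H^3(\hat G,D)$, defined for all $\Delta$-groups $G$
and not necessarily additive, with the following properties:
\begin{enumerate}
\item
they commute with pull-backs along morphisms of $\Delta$-groups;
\item
the image of $c_G$ is the group of negligible classes;
\item
for each $G$ there is a power $q$ of $p$ such that $c_G(\xi+q\eta)=c_G(\xi)$ for
all $\xi,\eta\in R(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a classifying variety of $G$.
Since $U_M$ is open in an affine space, the transfer for $U_M\to X$ shows that
$\CH^i(X)$ is killed by $|G|$ for $i>0$.

The complement of $U$ has codimension at least $3$, so the motivic cohomology
group $H^i(U_M,\Z(2))$ coincides with $H^i(M,\Z(2))$, which is zero for $i=3,4$.
With rational coefficients, motivic and \'etale motivic cohomology agree
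\cite[Lecture 14]{MVW}.
Using the transfer again, we get $H^i_\et(X,\Q(2))=0$ for $i=3,4$.
Hence the Bockstein homomorphism
$$
H^3_\et(X,\Q/\Z(2))\to H^4_\et(X,\Z(2))
$$
is bijective.
The same is true with the field $F(X)$ in place of $X$.

By \cite[Theorem 1.1]{Kahn} and \cite{BO}, for a smooth integral variety $X$ the
sequence
$$
0\to\CH^2(X)\to H^4_\et(X,\Z(2))\to H^4_\et(F(X),\Z(2))
$$
is exact.
Its first map is the change of topology and so commutes with pull-backs.
Taking $p$-primary parts and using (\ref{comparison}), we obtain an exact sequence
\begin{equation}
\label{sequence}
0\to\CH^2(X)\{p\}\to H^3(\hat G,D)\to H^3(F(X),D).
\end{equation}

A semilinear representation of $G$ is a $G$-equivariant vector bundle on
$\Spec M$.
Its pull-back to $U_M$ descends to $X$.
This defines a homomorphism $R(G)\to K_0(X)$, $\xi\mapsto\xi_X$.
Let $c_G(\xi)$ be the image under (\ref{sequence}) of the $p$-primary component of
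the Chern class $c_2(\xi_X)$.

(1) Let $G'\to G$ be a morphism of $\Delta$-groups, and let $U'$ and $U$ be open
sets chosen for $G'$ and $G$.
Then $(U'\times U\times\Spec M)/G'$ is a classifying variety of $G'$ which maps to
the classifying varieties given by $U'$ and by $U$.
All the constructions above commute with pull-back along these two maps.
For $G'=G$ this shows that $c_G$ does not depend on $U$, and in general it
gives (1).

(2) The homomorphism $R(G)\to K_0(X)$ is the composition
$$
K_0^G(\Spec M)\to K_0^G(W_M)\to K_0^G(U_M)=K_0(X).
$$
It is surjective by homotopy invariance and localization in equivariant $K$-theory
\cite{Thomason}.
For an integral closed subvariety $Z\subset X$ of codimension $2$ one has
$c_1(\mathcal O_Z)=0$ and $c_2(\mathcal O_Z)=-[Z]$, see \cite[\S15.3]{Fulton}.
So every element of $\CH^2(X)$ is the second Chern class of an element of
$K_0(X)$.
The statement now follows from (\ref{sequence}) and Lemma \ref{generic}.

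(3) Let $q$ be $p$ times the $p$-part of $|G|$.
Both $q$ and $\binom q2$ kill $\CH^i(X)\{p\}$ for $i>0$.
Therefore the $p$-primary components of
$$
c_1(q\eta_X)=q\,c_1(\eta_X)\quad\text{and}\quad
c_2(q\eta_X)=q\,c_2(\eta_X)+\tbinom q2c_1(\eta_X)^2
$$
vanish, and we conclude by the Whitney formula.
\end{proof}

\end{document}
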